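# Nondegenerate 4-forms and a variational principle for Spin(7)-holonomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A 4-form $\Phi$ on $\mathbb R^8$ is *nondegenerate* if $\Phi(u,v,w,\cdot)\neq0$ whenever $u,v,w$ are linearly independent. Cayley forms are the basic examples, and Salamon and Walpuski asked whether every nondegenerate form satisfies $\Phi\wedge\Phi\ne0$.

We first classify the nondegenerate forms. Each of them is, in exactly one way, the sum of a Cayley form and an element of an explicit convex subset of the associated module $\Lambda^4_{27}$. In particular the question has a positive answer, and the nondegenerate forms retract equivariantly onto the Cayley forms.

Secondly, we integrate the resulting volume form over a closed 8-manifold. This defines a functional on an open set of closed 4-forms. Its critical points within a cohomology class are precisely the forms whose Spin(7)-structure is torsion-free. At every critical point the Hessian is negative definite transversally to the diffeomorphism orbit, and the gradient flow exists for a short time from any initial form.

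## 0. Introduction

Symplectic forms and $G_2$-forms can both be recognised without mentioning a metric or a group. Call a $k$-form *nondegenerate* if its contraction with any $k-1$ independent vectors is non-zero. For $k=2$ this is the usual notion, and for $k=3$ in dimension 7 it singles out the forms with stabiliser $G_2$. The latter fill an open orbit. Hitchin [Hi00, Hi01] used this to exhibit metrics with holonomy in $G_2$ as the critical points of a volume functional on a cohomology class.

For Spin(7) neither statement carries over as it stands. The Cayley forms have codimension 27 in $\Lambda^4\mathbb R^{8*}$, so they cannot be varied freely in a cohomology class. They are nondegenerate, but so are all nearby forms. Salamon and Walpuski [SW, Section 7] characterised the Cayley forms among the nondegenerate ones, and asked whether a general nondegenerate form has non-zero square. The question is taken up in a recent note of Close [Cl], who formulates it as a conjecture.

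We show that these two difficulties resolve each other. Our main result, Theorem 1.5, attaches to every nondegenerate $\Phi$ a canonical Cayley form $\Theta(\Phi)$ and describes the fibres of $\Theta$. Near the Cayley forms, $\Theta$ is the projection that Joyce [Jo00] uses in his perturbation theory. The new point is that it extends to all nondegenerate forms, with convex fibres. It follows that $\Phi$ is self-dual for a unique conformal class, whence $\Phi\wedge\Phi\neq0$ (Corollary 1.6). It also follows that the nondegenerate forms are exactly those which are positive on the Cayley planes of some Cayley form. Positivity conditions of this kind appear in the work of Donaldson and Segal [DS]; see also [Jo16, DwS]. Corollary 1.7 gives a normal form and the list of orbits.

The proof relies on the description of self-dual 4-forms by triality, due to Dadok, Harvey and Morgan [DHM]; compare [KS]. The complex orbits of 4-forms were classified by Antonyan [An], and the real nilpotent and semisimple orbits by Di Bella, de Graaf and Santi [DGS]. We do not use these classifications.

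The volume form of $\Theta(\Phi)$ then takes the place of Hitchin's. We determine the critical points of its integral in Theorem 3.1 and the sign of the second variation in Theorem 3.2. The classes containing a critical point form an open subset of $H^4$ (Corollary 3.3). The gradient flow (Theorem 3.4) is a Spin(7) counterpart of Bryant's Laplacian flow [Br05, BX]. Other functionals for Spin(7)-structures, such as those of [AWW, Kr], involve derivatives of the structure and are not defined on a cohomology class. A closer relative of ours is Donaldson's functional for triples of 2-forms in dimension 4 [Do], which also has a topological upper bound. We do not prove that critical points exist in a given class, nor that the flow converges.

Section 1 contains the linear algebra, Section 2 its topological consequences, and Section 3 the variational problem together with examples.

## 1. Linear algebra

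In this section $W=\mathbb R^8$ has basis $e_0,\dots,e_7$, and $H$ is the span of $e_1,\dots,e_7$. We write $\Lambda^k=\Lambda^kW^*$ and let $\mathcal N\subset\Lambda^4$ be the open set of nondegenerate forms. For $X\in\mathfrak{gl}=\mathfrak{gl}(W)$, the derivative of $\exp(tX)^*\Phi$ at $t=0$ is denoted $X\cdot\Phi$. Thus $(\xi\otimes w)\cdot\Phi=\xi\wedge i_w\Phi$.

### 1.1 The groups $G_2$ and Spin(7)

Put
$$\varphi_0=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356},\qquad \gamma_0=\star_H\varphi_0,\qquad \Omega_0=e^0\wedge\varphi_0+\gamma_0 .$$
A *Cayley form* is an element of the $GL(W)$-orbit of $\Omega_0$ or of $-\Omega_0$. We need the following standard facts [HL, Br87, SW].

**(A)** A nondegenerate 3-form on a 7-dimensional space equals $\varphi_0$ in a suitable basis [SW, Theorem 3.2]. The $GL(H)$-orbit of $\gamma_0$ is open.

**(B)** Let $\times$ be the cross product of $\varphi_0$. The *associative* planes $\langle v,w,v\times w\rangle$, oriented by $\varphi_0$, form a connected set. Independent vectors $u,v,w\in H$ span an associative plane if and only if $\gamma_0(u,v,w,\cdot)=0$.

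**(C)** A Cayley form $\Omega$ has stabiliser Spin(7), which is transitive on the unit sphere. It determines a metric and an orientation for which $\star\Omega=\Omega$ and $\Omega\wedge\Omega=14\,\mathrm{vol}$. The self-dual and anti-self-dual forms decompose as
$$\Lambda^4_+=\Lambda^4_1\oplus\Lambda^4_7\oplus\Lambda^4_{27},\qquad\Lambda^4_-=\Lambda^4_{35},$$
and $\mathfrak{gl}\cdot\Omega=\Lambda^4_1\oplus\Lambda^4_7\oplus\Lambda^4_{35}$.

**(D)** For an oriented 4-plane $P$, let $\Phi(P)$ be the value of $\Phi$ on an oriented orthonormal basis. The plane is *Cayley* if $\Omega(P)=1$. Every 3-plane lies in a Cayley plane.

**Definition.** A 4-form *tames* $\Omega$ if it is positive on all Cayley planes of $\Omega$. We set
$$\mathcal C(\Omega)=\{\sigma\in\Lambda^4_{27}\mid \Omega+\sigma\text{ tames }\Omega\}.$$

This is an open convex neighbourhood of $0$ in $\Lambda^4_{27}$. By (D), a form which tames a Cayley form is nondegenerate.

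### 1.2 Self-dual forms and triality

Fix a Cayley form $\Omega$, and let $\Delta_+$ be the 8-dimensional positive spin representation of its metric. We recall the following from [DHM, Ha].

Clifford multiplication $c$ maps $\Lambda^4_+$ isomorphically onto the traceless symmetric endomorphisms of $\Delta_+$. It kills $\Lambda^4_-$ and satisfies $\operatorname{tr}c(\alpha)c(\beta)=16\langle\alpha_+,\beta_+\rangle$. The Cayley forms with the given metric and orientation are the forms with
$$c(\Omega)=\epsilon\,(16\,\psi\otimes\psi-2),$$
where $\psi$ is a unit spinor and $\epsilon=\pm1$.

Put $A=\epsilon c/8$. Then $A(\Omega)$ has eigenvalue $7/4$ on $\psi$ and $-1/4$ on $\psi^\perp$. A self-dual form $\sigma$ lies in $\Lambda^4_{27}$ if and only if $A(\sigma)\psi=0$.

If $\xi_P$ is the unit decomposable form of an oriented 4-plane $P$, then $\epsilon c(\xi_P)$ is a traceless symmetric involution. Let $\Pi_P$ be its $+1$-eigenspace. For self-dual $\Phi$ the trace formula reads
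$$\Phi(P)=\operatorname{tr}_{\Pi_P}A(\Phi),\tag{1}$$
where the right-hand side is the trace of the quadratic form restricted to $\Pi_P$. In particular, $P$ is Cayley if and only if $\psi\in\Pi_P$. By triality, Spin(8) maps onto $SO(\Delta_+)$. Hence every 4-plane in $\Delta_+$ is of the form $\Pi_P$, and Spin(7) maps onto $SO(\psi^\perp)$.

**Proposition 1.1.** *Let $\sigma\in\Lambda^4_{27}$, and let $s_1\le\dots\le s_7$ be the eigenvalues of $A(\sigma)$ on $\psi^\perp$.*

*(i) We have $\sigma\in\mathcal C(\Omega)$ if and only if $s_1+s_2+s_3>-1$.*

*(ii) In that case $s_7<2$. Thus $\mathcal C(\Omega)$ is bounded, and $7/4$ is the largest eigenvalue of $A(\Omega+\sigma)$ and is simple.*

*(iii) If $\sigma$ lies on the boundary of $\mathcal C(\Omega)$, then $\Omega+\sigma$ is degenerate.*

**Proof:** Let $\Phi=\Omega+\sigma$. By (1), the minimum of $\Phi$ on Cayley planes is $1+s_1+s_2+s_3$, which proves (i).

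For (ii), note that $s_4+s_5+s_6\geq s_1+s_2+s_3>-1$, and that the $s_i$ add up to zero.

In the situation of (iii), choose $P$ such that $\Pi_P$ is spanned by $\psi$ and eigenvectors for $s_1,s_2,s_3$. Then $\Phi(P)=0$. Since $\Pi_P$ is invariant under $A(\Phi)$, it is a critical point of $\Pi\mapsto\operatorname{tr}_\Pi A(\Phi)$. By (1), $P$ is a critical point of $\Phi$ on the whole Grassmannian. This means that $\Phi(u,v,w,x)=0$ for $u,v,w\in P$ and $x\perp P$. Together with $\Phi(P)=0$ we obtain $\Phi(u,v,w,\cdot)=0$. ∎

### 1.3 Nondegenerate forms

A form $\Phi$ is nondegenerate if and only if $\omega=i_vi_u\Phi$ is symplectic on $W/\langle u,v\rangle$ for all independent $u,v$. Contracting $\omega^2\wedge\Phi$ with $u$ and $v$ gives $\omega^3$. As in [SW], a nondegenerate form therefore satisfies
$$(i_vi_u\Phi)^2\wedge\Phi\neq0.\tag{2}$$
We turn this into a compactness statement. Norms refer to a fixed metric.

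**Lemma 1.2.** *Let $\Phi_k\to\Phi\in\mathcal N$ and $g_k\in GL(W)$. Suppose that $g_k^*\Phi_k$ is bounded and that $|\det g_k|$ is bounded away from zero. Then a subsequence of $g_k$ converges in $GL(W)$.*

**Proof:** Let $t_1\geq\dots\geq t_8$ be the singular values of $g=g_k$. Choose orthonormal pairs with $gu=t_1u'$ and $gv=t_2v'$. Then
$$(i_vi_ug^*\Phi_k)^2\wedge g^*\Phi_k=(t_1t_2)^2\det g\cdot(i_{v'}i_{u'}\Phi_k)^2\wedge\Phi_k .$$
The left-hand side is bounded. By (2) and compactness of the set of orthonormal pairs, the last factor is bounded away from zero for large $k$. So $t_1t_2$ is bounded.

From $|\det g|\le t_1t_2^7$ we get $t_1^6\le(t_1t_2)^7/|\det g|$. Hence the $g_k$ are bounded, and any limit is invertible. ∎

**Corollary 1.3.** *Let $\Phi\in\mathcal N$ be self-dual for a metric $g$. Then $S\mapsto S\cdot\Phi$ is an isomorphism from the traceless symmetric endomorphisms of $W$ onto $\Lambda^4_-$. Any other metric for which $\Phi$ is self-dual is a multiple of $g$.*

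**Proof:** Write $S=\operatorname{diag}(w_0,\dots,w_7)$ in an orthonormal basis, and put $w_I=\sum_{i\in I}w_i$. Then $S$ multiplies $e^I$ by $w_I$ and $\star e^I$ by $-w_I$, so $S\cdot\Phi\in\Lambda^4_-$. If $S\cdot\Phi=0$, the lemma applies to $g_k=\exp(kS)$ and forces $S=0$. Both spaces have dimension 35, whence the first claim.

A second metric, rescaled to have the same volume, has an orthonormal coframe $\exp(w_i)e^i$, where $e^i$ is $g$-orthonormal and $\sum w_i=0$. The two orientations agree, since both are given by $\Phi\wedge\Phi$. The two self-duality conditions together imply $\Phi_I=0$ unless $w_I=0$. Thus $\operatorname{diag}(w_i)\cdot\Phi=0$, and all $w_i$ vanish. ∎

It remains to exclude components of $\mathcal N$ which lie far from the Cayley forms. For this we split $\Phi$ along a hyperplane, as is also done in [SW, Cl].

**Proposition 1.4.** *Write $\Phi=e^0\wedge\varphi+\gamma$ with $\varphi\in\Lambda^3H^*$ and $\gamma\in\Lambda^4H^*$. Then $\Phi$ is nondegenerate if and only if, in a suitable basis of $H$, we have $\gamma=\pm\gamma_0$ and $\varphi$ vanishes on no associative plane. Consequently, every connected component of $\mathcal N$ contains a Cayley form.*

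**Proof:** Let $\Phi\in\mathcal N$. For independent $u,v\in H$, the form $i_vi_u\gamma$ on $H/\langle u,v\rangle$ is the restriction of a symplectic form in dimension 6 to a hyperplane. So it has rank 4.

Write $\gamma$ as the contraction of a volume form on $H$ with a trivector $\tau$, and regard $\tau$ as a 3-form on $H^*$. Let $E\subset H^*$ be the annihilator of $u,v$. Then $i_vi_u\gamma$ is the contraction of a volume form on $H/\langle u,v\rangle=E^*$ with $\tau|_E$. If $\tau|_E$ were decomposable or zero, this 2-form would have rank at most 2. Hence this happens for no 5-dimensional $E\subset H^*$.

We claim that $\tau$ is nondegenerate. Suppose $\tau(a,b,\cdot)=0$ with $a,b$ independent. Then $i_a\tau$ has rank at most 4 on the 7-dimensional space $H^*$. It therefore vanishes on some 5-dimensional subspace $E$ containing $a$. So $\tau|_E$ is pulled back from the 4-dimensional space $E/\langle a\rangle$, where every 3-form is decomposable or zero. This contradiction proves the claim.

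By (A), and after rescaling the basis, $\gamma=\pm\gamma_0$. For $u,v,w\in H$ we have
$$\Phi(u,v,w,\cdot)=\gamma(u,v,w,\cdot)-\varphi(u,v,w)\,e^0.\tag{3}$$
So (B) shows that $\varphi$ is non-zero on every associative plane.

Conversely, assume these two conditions. Then (3) and (B) take care of the 3-planes inside $H$. Any other 3-plane is spanned by $e_0+u,v,w$ with $u,v,w\in H$, and
$$\Phi(e_0+u,v,w,v\times w)=\varphi(v,w,v\times w)\ne0 .$$

Finally, $\varphi$ has a constant sign $\delta$ on the oriented associative planes, since these form a connected set. The segment from $\Phi$ to the Cayley form $\delta e^0\wedge\varphi_0\pm\gamma_0$ therefore stays in $\mathcal N$. ∎

### 1.4 The normal form

**Theorem 1.5.** *A 4-form $\Phi$ on $\mathbb R^8$ is nondegenerate if and only if*
$$\Phi=\Omega+\sigma$$
*for a Cayley form $\Omega$ and some $\sigma\in\mathcal C(\Omega)$. The pair $(\Omega,\sigma)$ is unique, and the map $\Theta:\Phi\mapsto\Omega$ is smooth and $GL(W)$-equivariant.*

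**Proof:** The pairs $(\Omega,\sigma)$ form a bundle $\mathcal B$ over the Cayley forms, of total dimension $43+27=70$. By (D), addition defines an equivariant map $F:\mathcal B\to\mathcal N$. We show that $F$ is a diffeomorphism.

*$F$ is a local diffeomorphism.* The image of its differential at $(\Omega,\sigma)$ is $\mathfrak{gl}\cdot\Phi+\Lambda^4_{27}$. This contains $\Lambda^4_-$ by Corollary 1.3. Identify $\Lambda^4_+/\Lambda^4_{27}$ with $\Delta_+$ by $\alpha\mapsto A(\alpha)\psi$. The multiples of $\Phi$ give the line through $\psi$. The space $\mathfrak{so}(8)\cdot\Phi$ gives the spinors
$$[Y,A(\Phi)]\psi=\big(\tfrac74-A(\Phi)\big)Y\psi,\qquad Y\in\mathfrak{so}(\Delta_+).$$
These fill $\psi^\perp$, because the eigenvalue $7/4$ is simple. Hence
$$\mathfrak{gl}\cdot\Phi+\Lambda^4_{27}=\Lambda^4.\tag{4}$$

*$F$ is injective.* By Corollary 1.3, $\Phi$ determines the conformal class and the orientation of $\Omega$. Fix a metric in this class, and let $\lambda_0\ge\dots\ge\lambda_7$ be the eigenvalues of $c(\Phi)$. Proposition 1.1 gives
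$$\lambda_0+\lambda_5+\lambda_6+\lambda_7>0\ \text{ if }\epsilon=1,\qquad \lambda_0+\lambda_1+\lambda_2+\lambda_7<0\ \text{ if }\epsilon=-1 .$$
These inequalities exclude each other, so $\Phi$ determines $\epsilon$. The top eigenspace of $\epsilon c(\Phi)$ is the line through $\psi$, which fixes $\Omega$ up to scale. The scale is fixed by $\Phi-\Omega\perp\Omega$.

*The image of $F$ is closed in $\mathcal N$.* Let $\Phi_k=\Omega_k+\sigma_k$ converge to $\Phi\in\mathcal N$. Passing to a subsequence and changing the overall sign if necessary, we find $g_k$ with
$$g_k^*\Phi_k=\Omega_0+\sigma_k',\qquad \sigma'_k\in\mathcal C(\Omega_0).$$
These forms are bounded by Proposition 1.1 (ii). Their squares are at least $14\,\mathrm{vol}$, while $\Phi_k\wedge\Phi_k$ is bounded. So $|\det g_k|$ is bounded away from zero. By Lemma 1.2 we may assume $g_k\to g\in GL(W)$. Then $g^*\Phi=\Omega_0+\sigma'$ with $\sigma'$ in the closure of $\mathcal C(\Omega_0)$. As $g^*\Phi$ is nondegenerate, Proposition 1.1 (iii) shows that $\sigma'\in\mathcal C(\Omega_0)$.

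The image of $F$ is thus a union of components of $\mathcal N$. It contains all Cayley forms, so it equals $\mathcal N$ by Proposition 1.4. ∎

**Corollary 1.6.**

*(i) A nondegenerate 4-form is self-dual for a unique conformal class, and*
$$\Phi\wedge\Phi=(14+|\sigma|^2)\,\mathrm{vol}_{\Theta(\Phi)}\neq0.\tag{5}$$

*(ii) A 4-form is nondegenerate if and only if it tames a Cayley form.*

*(iii) The homotopy $\Omega+t\sigma$ is an equivariant deformation retraction of $\mathcal N$ onto the Cayley forms.*

To write the theorem in coordinates, read the indices $0,\dots,7$ as binary vectors in $\mathbb F_2^3$. The fourteen terms of $\Omega_0$ are indexed by the kernels of the seven non-zero linear forms $l$ on $\mathbb F_2^3$ and by their complements. Let $\xi_l$ be the term indexed by $\ker l$, taken with its sign. Put $\Omega_l=\xi_l+\star\xi_l$, so that $\Omega_0=\sum_{l\ne0}\Omega_l$.

**Corollary 1.7.** *A 4-form is nondegenerate if and only if, in some basis, it equals $\pm\sum_{l\neq0}a_l\Omega_l$ with*
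$$a_l>0\ \text{ for all }l,\qquad a_{l+m+n}<a_l+a_m+a_n\ \text{ for all independent }l,m,n .$$
*The $GL(W)$-orbits in $\mathcal N$ are classified by a sign together with numbers $s_1\le\dots\le s_7$ such that $\sum s_i=0$ and $s_1+s_2+s_3>-1$.*

**Proof:** The involutions $r_l=\epsilon c(\xi_l)$ fix $\psi$. For $l\ne m$ we have $r_lr_m=\pm r_{l+m}$, and evaluation on $\psi$ shows that the sign is $+$. Since the $r_l$ are traceless, they make $\Delta_+$ the regular representation of $(\mathbb F_2^3)^*$.

In the joint eigenbasis, $A(\sum a_l\Omega_l)$ is diagonal. Its entries are $\frac14\sum a_l\chi(l)$, where $\chi$ runs through the characters. Every traceless diagonal matrix arises in this way. As Spin(7) maps onto $SO(\psi^\perp)$, every form $\Omega_0+\sigma$ can be brought into this shape.

By (1), such a diagonal form tames $\Omega_0$ if and only if
$$\sum_l a_l\,(1+\chi+\chi'+\chi'')(l)>0$$
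for all triples of distinct non-trivial characters. If $\chi\chi'\chi''=1$, the sum is $4a_l$, where $l$ spans the common kernel. Otherwise it is $2(a_l+a_m+a_n-a_{l+m+n})$, where $l,m,n$ is the dual basis. This proves the first assertion.

The second follows from Theorem 1.5 and Proposition 1.1 (i), once we know that $\Omega_0$ and $-\Omega_0$ are inequivalent. An equivalence would lie in $SO(8)$, which is impossible because $c(\Omega_0)$ and $-c(\Omega_0)$ have different spectra. ∎

**Remark:** The linear forms $\lambda_0+\lambda_5+\lambda_6+\lambda_7$ and $\lambda_i-\lambda_{i+1}$, $1\le i\le6$, are simple roots of $E_7$. Up to sign and scale, the orbit space is thus a closed Weyl chamber with one wall removed. For the relation between $E_7$ and 4-forms, see [An, BKSW].

### 1.5 The volume form

For $\Phi\in\mathcal N$ we put $\Omega=\Theta(\Phi)$ and
$$\nu(\Phi)=\mathrm{vol}_\Omega=\tfrac1{14}\,\Omega\wedge\Omega .$$
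Type decompositions and signs of 8-forms will refer to $\Omega$. By Theorem 1.5, the derivative of $\Theta$ at $\Phi$ satisfies
$$D\Theta(X\cdot\Phi)=X\cdot\Omega,\qquad\ker D\Theta=\Lambda^4_{27}.\tag{6}$$

**Proposition 1.8.** *We have $D\nu(\alpha)=\frac17\,\Omega\wedge\alpha$. Consequently $D\Theta(\alpha)\wedge\beta=7D^2\nu(\alpha,\beta)$ is symmetric in $\alpha$ and $\beta$.*

**Proof:** Let $\eta=D\Theta(\alpha)$. Differentiating the identity $\Phi\wedge\Omega=\Omega\wedge\Omega$ gives
$$\alpha\wedge\Omega+(\Omega+\sigma)\wedge\eta=2\,\Omega\wedge\eta .$$
Since $\eta\in\mathfrak{gl}\cdot\Omega$, we have $\sigma\wedge\eta=0$. So $\alpha\wedge\Omega=\Omega\wedge\eta=7D\nu(\alpha)$. ∎

We need two sign properties of this Hessian. In both cases we show that the rank is constant along the segment $\Omega+t\sigma$, and then read off the sign at $t=0$.

**Lemma 1.9.** *Write $D\Theta(\alpha)=\eta_++\eta_-$ with $\eta_+\in\Lambda^4_1\oplus\Lambda^4_7$ and $\eta_-\in\Lambda^4_{35}$. Then $\pm\,\eta_\pm\wedge\alpha\geq0$, with equality only if $\eta_\pm=0$.*

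**Proof:** Let $\mathfrak m_+$ be the sum of $\mathbb R\,\mathrm{Id}$ and the orthogonal complement of $\mathfrak{spin}(7)$ in $\mathfrak{so}(8)$. Let $\mathfrak m_-$ be the space of traceless symmetric endomorphisms, and put $\mathfrak m=\mathfrak m_+\oplus\mathfrak m_-$. As $\mathfrak{spin}(7)\cdot\Phi\subset\Lambda^4_{27}$, equation (4) holds with $\mathfrak m$ in place of $\mathfrak{gl}$.

The bilinear form $b(X,Y)=(X\cdot\Omega)\wedge(Y\cdot\Phi)$ on $\mathfrak m$ is symmetric by Proposition 1.8. If $b(X,\cdot)=0$, then $X\cdot\Omega$ annihilates all of $\Lambda^4$ by (4), so $X=0$. Moreover $\mathfrak m_\pm$ maps self-dual forms into $\Lambda^4_\pm$, so the two summands are $b$-orthogonal.

For $\sigma=0$, the form $b$ is positive definite on $\mathfrak m_+$ and negative definite on $\mathfrak m_-$. By continuity and nondegeneracy, the same holds for every $\sigma\in\mathcal C(\Omega)$.

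Now write $\alpha\equiv(X_++X_-)\cdot\Phi$ modulo $\Lambda^4_{27}$, with $X_\pm\in\mathfrak m_\pm$. Then $\eta_\pm=X_\pm\cdot\Omega$ and $\eta_\pm\wedge\alpha=b(X_\pm,X_\pm)$. ∎

**Lemma 1.10.** *For $0\ne\xi\in W^*$, the restriction of $D^2\nu$ to $\xi\wedge\Lambda^3$ is negative semidefinite. Its radical is the 8-dimensional space $G_\xi=\{\xi\wedge i_w\Phi\mid w\in W\}$.*

**Proof:** The stabiliser of $\Phi$ lies in Spin(7), so its Lie algebra contains no endomorphism of rank one. Hence $\dim G_\xi=8$.

By (A) and (C), restriction to $\ker\xi$ maps the 43-dimensional space $\mathfrak{gl}\cdot\Omega$ onto the 35-dimensional space of 4-forms on $\ker\xi$. Its kernel therefore consists of the forms $\xi\wedge i_w\Omega$.

A form $\alpha\in\xi\wedge\Lambda^3$ lies in the radical if and only if $\xi\wedge D\Theta(\alpha)=0$. By the above, this means that $D\Theta(\alpha)=\xi\wedge i_w\Omega$ for some $w$. By (6), an equivalent condition is $\alpha-\xi\wedge i_w\Phi\in\Lambda^4_{27}$. A self-dual form divisible by $\xi$ has square zero and so vanishes. Thus the radical is $G_\xi$, and the rank does not depend on $\sigma$.

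For $\sigma=0$ we have
$$D\Theta(\alpha)\wedge\alpha=(\alpha-\alpha_{27})\wedge\alpha=-|\alpha_{27}|^2\,\mathrm{vol}.$$
The sign for general $\sigma$ follows by continuity. ∎

## 2. Topology

Since $\Theta$ is smooth and equivariant, it can be applied fibrewise on an 8-manifold $M$. A *Spin(7)-structure* will mean a 4-form which is Cayley at every point. Corollary 1.6 (iii) gives the following.

**Proposition 2.1.** *The space of nondegenerate 4-forms on $M$ deformation retracts onto the space of Spin(7)-structures, equivariantly for the diffeomorphism group.*

The existence question is thereby reduced to a classical one [LM, Section IV.10].

**Corollary 2.2.** *A closed connected 8-manifold carries a nondegenerate 4-form if and only if it is spin and, for one of its orientations, $p_1^2-4p_2+8\chi=0$.*

For closed forms, Corollary 1.6 (i) gives a further obstruction, just as for symplectic forms in dimension 4.

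**Proposition 2.3.** *A closed nondegenerate 4-form $\Phi$ on a closed manifold is self-dual and harmonic for the metric of $\Theta(\Phi)$. In particular $[\Phi]^2>0$ and $b^4_+\geq1$.*

**Example:** The manifolds $S^1\times S^7$, $S^3\times S^5$ and $SU(3)$ are parallelisable and have $b^4=0$. They carry nondegenerate 4-forms, but no closed ones.

## 3. Geometry

From now on $M$ is a closed connected 8-manifold, oriented by $\Phi\wedge\Phi$. We use the theorem of Fernández [Fe] that a Spin(7)-structure is torsion-free, that is, parallel for its Levi-Civita connection, if and only if it is closed. The metric then has holonomy in Spin(7) and is Ricci-flat.

### 3.1 The variational problem

The nondegenerate forms in a class $a\in H^4(M,\mathbb R)$ are an open subset of the closed forms representing $a$. On this set we consider the diffeomorphism-invariant functional
$$V(\Phi)=\int_M\nu(\Phi).$$

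**Theorem 3.1.**

*(i) A closed nondegenerate form $\Phi$ is a critical point of $V$ in its class if and only if $\Theta(\Phi)$ is torsion-free. The critical points are thus the forms $\Omega+\sigma$, where $\Omega$ is a torsion-free Spin(7)-structure and $\sigma$ is a harmonic form with values in $\mathcal C(\Omega)$.*

*(ii) We have $V(\Phi)\le a^2[M]/14$, with equality if and only if $\Phi$ is itself a torsion-free Spin(7)-structure.*

**Proof:** By Proposition 1.8 and Stokes' theorem,
$$\delta V(d\beta)=\frac17\int_M\Omega\wedge d\beta=-\frac17\int_Md\Omega\wedge\beta .$$
This vanishes for all $\beta$ exactly when $d\Omega=0$. In that case $\sigma=\Phi-\Omega$ is closed, and a self-dual form is closed if and only if it is harmonic. Part (ii) follows by integrating (5). ∎

### 3.2 The second variation

The next result corresponds to Hitchin's theorem for $G_2$ [Hi00]. It holds at every critical point, with no smallness assumption on $\sigma$.

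**Theorem 3.2.** *At a critical point $\Phi$, the Hessian of $V$ on exact forms is negative semidefinite. Its null space consists of the Lie derivatives $\mathcal L_v\Phi$.*

**Proof:** The Hessian is
$$Q(\alpha,\beta)=\frac17\int_M D\Theta(\alpha)\wedge\beta .$$
By naturality, $D\Theta(\mathcal L_v\Phi)=\mathcal L_v\Omega$. This form is closed, so $\mathcal L_v\Phi$ lies in the null space.

Let $\psi$ be the parallel spinor of $\Omega$, and identify $TM$ with $\Delta_-$ by $v\mapsto v\cdot\psi$. The Dirac operator is then
$$v\mapsto-(\operatorname{div}v)\,\psi+dv^\flat\cdot\psi .$$
It is obtained from the components of $\nabla v$ in $\mathbb R\oplus\Lambda^2_7$ by a Spin(7)-equivariant isomorphism. The same is true of the self-dual part of $\mathcal L_v\Omega=(\nabla v)\cdot\Omega$. So the operator $v\mapsto(\mathcal L_v\Omega)_+$ is the Dirac operator, up to a parallel isomorphism $\Lambda^4_1\oplus\Lambda^4_7\cong\Delta_+$.

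The scalar curvature vanishes, so harmonic spinors are parallel by the Lichnerowicz formula. Hence every section of $\Lambda^4_1\oplus\Lambda^4_7$ is the sum of some $(\mathcal L_v\Omega)_+$ and a parallel form.

Now let $\alpha$ be exact, and write $D\Theta(\alpha)=\eta_++\eta_-$. After subtracting a suitable $\mathcal L_v\Phi$ from $\alpha$, we may assume that $\eta_+$ is parallel. Then $\int_M\eta_+\wedge\alpha=0$, and Lemma 1.9 forces $\eta_+=0$. The same lemma gives
$$7\,Q(\alpha,\alpha)=\int_M\eta_-\wedge\alpha\le0 .$$
If equality holds, then $D\Theta(\alpha)=0$. By (6), $\alpha$ is then self-dual. Being exact, it vanishes. ∎

The classes of torsion-free Spin(7)-structures move only in families of codimension $b^4_{27}$ in $H^4$. The forms $\sigma$ supply the missing directions.

**Corollary 3.3.** *The classes which contain a critical point form an open subset of $H^4(M,\mathbb R)$.*

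**Proof:** Let $\Omega+\sigma$ be critical. We use the following results of Joyce [Jo00, Sections 10.6 and 10.7]. The harmonic 4-forms of a torsion-free structure split by type into spaces $\mathcal H_k$, whose dimensions are topological invariants. There is also a smooth family of torsion-free structures $\Omega_x$ through $\Omega$, parametrised by small $x\in\mathcal H_1\oplus\mathcal H_7\oplus\mathcal H_{35}$, whose derivative at $x=0$ is the inclusion.

The pairs $(x,\sigma')$ with $\sigma'\in\mathcal H_{27}(\Omega_x)$ therefore form a manifold of dimension $b^4$. Near $(0,\sigma)$, the forms $\Omega_x+\sigma'$ are critical points. It suffices to show that $(x,\sigma')\mapsto[\Omega_x+\sigma']$ has injective derivative at $(0,\sigma)$.

A tangent vector in the kernel gives an exact variation $\alpha$ for which $D\Theta(\alpha)=\dot x$ is harmonic. Both parts $\eta_\pm$ of $\dot x$ are closed, so $\int_M\eta_\pm\wedge\alpha=0$. Lemma 1.9 yields $\dot x=0$. Then $\alpha$ is self-dual and exact, hence zero. ∎

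### 3.3 The gradient flow

Let $d^*$ be the codifferential of the metric of $\Theta(\Phi)$. Measuring an exact form by the $L^2$-norm of its coexact primitive, we obtain the upward gradient flow of $7V$:
$$\partial_t\Phi=d\,d^*\Theta(\Phi).\tag{7}$$

**Theorem 3.4.** *For every closed nondegenerate initial form, (7) has a unique smooth solution for a short time. The solution stays in the same cohomology class, and*
$$\frac{d}{dt}V(\Phi)=\frac17\,\|d\,\Theta(\Phi)\|_{L^2}^2 .$$

**Proof:** The last two assertions follow from (7), Proposition 1.8 and the self-duality of $\Theta(\Phi)$.

For existence we use DeTurck's method [DT]. Let $g$ be the metric of $\Theta(\Phi)$, and let $\bar g$ be a fixed metric. Put $v^k=g^{ij}(\Gamma^k_{ij}-\bar\Gamma^k_{ij})$. For nondegenerate forms, closed or not, consider the quasilinear system
$$\partial_t\Phi=d\,d^*\Theta(\Phi)+d(i_v\Phi)-d^*d\Phi .\tag{8}$$
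We compute its principal symbol at a unit covector $\xi$ on the filtration $G_\xi\subset\xi\wedge\Lambda^3\subset\Lambda^4$.

- The first term equals $-d\star d\,\Theta(\Phi)$ and has symbol $\alpha\mapsto\xi\wedge i_\xi\star D\Theta(\alpha)$. This takes values in $\xi\wedge\Lambda^3$. On that subspace it is the symmetric operator representing $7D^2\nu$. By Lemma 1.10, it kills $G_\xi$ and has negative eigenvalues on $(\xi\wedge\Lambda^3)/G_\xi$.
- The symbol of the second term takes values in $G_\xi$. On $G_\xi$ it equals $-1$, because the variation $\mathcal L_wg$ of the metric changes $v$ by $g^{ij}\partial_i\partial_jw$ to leading order.
- The symbol of the third term vanishes on $\xi\wedge\Lambda^3$ and induces $-1$ on $\Lambda^4/(\xi\wedge\Lambda^3)$.

The total symbol is therefore block triangular with negative eigenvalues. So (8) is parabolic in the sense of Petrovskii. On a closed manifold, such a system has a unique smooth short-time solution for smooth initial data [Ta, Chapter 15].

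Along this solution $\partial_t\,d\Phi=-\Delta\,d\Phi$, so $\Phi$ remains closed. The last two terms of (8) then reduce to $\mathcal L_v\Phi$. Pulling back by the flow of $-v$ gives a solution of (7).

Conversely, the harmonic map flow from $(M,g(t))$ to $(M,\bar g)$, started at the identity, carries any solution of (7) to a solution of (8). These diffeomorphisms are recovered from the latter as the flow of $-v$. Uniqueness follows. ∎

### 3.4 Examples

**(i)** *(The Calabi problem in complex dimension four.)* Let $M$ be a compact complex fourfold with a holomorphic volume form $\Upsilon$, and let $\omega$ be any Kähler form. Put
$$\Phi=\tfrac12\omega^2+\operatorname{Re}\Upsilon .$$
In a suitable unitary frame,
$$\omega=e^{01}+e^{23}+e^{45}+e^{67},\qquad \Upsilon=f\,(e^0+ie^1)\wedge\dots\wedge(e^6+ie^7),$$
where $f>0$ is proportional to $|\Upsilon|_\omega$. Thus $\Phi$ has the shape of Corollary 1.7, with $a_l=1$ for the three $l$ vanishing on the index 1, and $a_l=f$ for the other four.

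For independent $l,m,n$, the numbers $a_l,a_m,a_n,a_{l+m+n}$ are, up to order, $1,1,f,f$ or $f,f,f,f$. So $\Phi$ is nondegenerate for every $f$, and
$$\Theta(\Phi)=\frac{3+4f}{7}\Big(\frac12\omega^2+\frac1f\operatorname{Re}\Upsilon\Big),\qquad V(\Phi)=\int_M\Big(\frac{3+4f}7\Big)^2\frac{\omega^4}{24}.$$
Separating $d\Theta(\Phi)$ by bidegree, we see that $\Phi$ is critical if and only if $f$ is constant, that is, if and only if $\omega$ is Ricci-flat. By Yau's theorem [Ya], each of these classes contains a critical point. It has $\sigma\neq0$ unless $f=1$.

**(ii)** *(Tamed $G_2$-structures.)* Let $N$ be a closed 7-manifold with a closed 4-form $\gamma$ modelled on $\gamma_0$. Let $\varphi$ be a closed 3-form which is positive on the associative planes of $\gamma$, as in [DS, Jo16]. By Proposition 1.4, $d\theta\wedge\varphi+\gamma$ is a closed nondegenerate form on $S^1\times N$. By uniqueness, the flow (7) preserves the circle symmetry. It therefore induces a flow of tamed pairs $(\varphi,\gamma)$ which fixes both cohomology classes.
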